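\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\id}{\mathbf{1}}

\title{Wave-particle duality: an exact trade-off with Bell nonlocality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Angelo and Ribeiro proposed to recognize a wave by the Bell nonlocality it
can activate, and obtained a relation $I_w+I_p=\log d$ between wavelike and
particlelike information. Their link with nonlocality, however, covers only
two paths and a quadratic substitute for $I_w$. Here we show that, for every
state and any number of paths, $I_w$ is exactly the optimal rate at which
evidence against local hidden variables can be produced. This follows from a
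single-shot relation: up to a squared-logarithmic shift of thresholds, the
probability of passing a Bell test with $p$-value $2^{-R}$ and the
probability that an informer finds the path from an $R$-bit hint add up to
one. The main ingredients are two nonlocal games for $N$ ebits. One is won
with probability $1-\delta$ and has local value at most
$2^{-N+O(\log^2(2N/\delta))}$. The other is won with certainty by Clifford
measurements and has local value at most $2^{-N+O(\sqrt N)}$. The leading
exponent is optimal. It also follows that the regularized statistical
strength of the nonlocality of a bipartite pure state equals its entanglement
entropy.
\end{abstract}

\section{Introduction}

Although wave-particle duality has had quantitative formulations for
decades~\cite{wz,englert}, the wavelike character is usually certified by a
trusted interferometer. Angelo and Ribeiro~\cite{ar} suggested another
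criterion: a quantum system, or \emph{quanton}, is wavelike insofar as it can
leave two remote memories nonlocally correlated. For a quanton in a state
$\rho$, with paths $\Pi_k=\ket k\bra k$ $(k=1,\dots,d)$, they introduced the
wavelike and particlelike information\footnote{Logarithms are in base 2, and
$S$ is the von Neumann entropy.}
\begin{equation}
I_w=S(\Pi[\rho])-S(\rho),\qquad I_p=\log d-S(\Pi[\rho])+S(\rho),
\end{equation}
where $\Pi[\rho]=\sum_k\Pi_k\rho\,\Pi_k$ and $S(\rho)$ is the entanglement
with a purifying system, the \emph{informer}. Their main result is the
trade-off
\begin{equation}
I_w+I_p=\log d. \label{AR}
\end{equation}
The quantity $I_w$ is now called the relative entropy of
coherence~\cite{bcp}. It equals the entropy of the path conditioned on the
informer~\cite{coles12}, the distillable coherence~\cite{wy}, and the
distillable entanglement that incoherent operations can
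generate~\cite{streltsov}. Three difficulties nevertheless separate
Eq.~\eqref{AR} from the criterion that motivated it.

First, Eq.~\eqref{AR} holds by the definition of $I_p$, so by itself it does
not compare two experiments. Operational multipath relations were found
later~\cite{bera,bagan16,coles16,bagan18,melo}. They are inequalities, and
even the tight relation of Bagan, Calsamiglia, Bergou, and
Hillery~\cite{bagan18} is saturated only by special states. Equalities for
general states are available from coding theory~\cite{renes,th,hfw}, but they
presuppose trusted measurements.

Second, the quantitative link with nonlocality in Ref.~\cite{ar} concerns
$d=2$, the CHSH inequality, and a Hilbert-Schmidt version of $I_w$. For
larger $d$, there are conditions under which coherence yields some Bell
violation~\cite{xi}. They do not identify $I_w$ with an amount of
nonlocality.

Third, it is not enough to turn coherence into entanglement and run a
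standard Bell test, because such tests waste most of the entanglement. With
$N$ ebits one could hope for $N$ bits of evidence, that is, a $p$-value of
$2^{-N}$. The CHSH test gives about $0.046$ bits per ebit~\cite{dgg}.
Repeating the magic square game, or its recent improvement with local value
$31/35$ on two ebits~\cite{lau}, gives less than $0.09$. The Khot-Vishnoi
game~\cite{kv,brsw} is won with probability about $(1-2\eta)^2$ and has local
value at most $2^{-N\eta/(1-\eta)}$. The \emph{ratio} of these numbers can be
nearly optimal~\cite{brsw,palazuelos}, but only when the quantum players
almost always lose. If they must win with probability $1-\epsilon$, this
bound certifies about $\epsilon N/4$ bits. Ara\'ujo, Hirsch, and
Quintino~\cite{ahq} pointed out that games which refute local models in a
single shot fall far short of the limit set by the dimension.

Here we remove these difficulties. First, we define a wave test and a
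particle test without reference to entropies (Sec.~\ref{definitions}).
Second, we construct Bell tests that extract asymptotically one bit of
evidence per ebit and are passed almost always, or always
(Sec.~\ref{games}). To our knowledge, no such tests were known. Third, we
prove that the two success probabilities are complementary for every state,
and we recover Eq.~\eqref{AR} as the leading order of a relation between the
two experiments (Sec.~\ref{relation}). Finally, we draw consequences for the
comparison of entanglement with nonlocality (Secs.~\ref{discussion}
and~\ref{conclusion}).

\section{Operational Definitions}\label{definitions}

In a nonlocal game, a referee draws a pair of questions from a finite set and
sends one to Alice and one to Bob. They answer without communicating, and the
referee accepts or rejects, possibly using private randomness. The two
questions may be correlated with each other, but they are independent of
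whatever the players share. The \emph{local value} $\omega$ is the largest
winning probability of a local hidden-variable model. A single victory
refutes all such models with $p$-value $\omega$.

In the wave detector of Ref.~\cite{ar}, the quanton marks its path on two
trapped qubits, crosses a beam splitter, and produces a click. We call a
\emph{wave detector} any quantum instrument that maps the quanton to a click
$c$ and two memories, and that leaves the memories separable, for every $c$,
whenever the input is a definite path $\Pi_k$. A \emph{wave test} consists of
a wave detector followed by a nonlocal game played on the memories. The game
may depend on $c$, which is recorded before the questions are drawn. No run
is discarded. The test has \emph{significance} $R$ if $\omega\leqslant2^{-R}$
for every $c$. We define
\begin{equation}
P_w(R):=\text{supremum of the winning probability over wave tests of
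significance }R .
\end{equation}
This function is nonincreasing, and $P_w(R)=1$ for $R\leqslant0$.

For the particlelike character, let
$\ket\Psi=\sum_k\ket k\ket{\eta_k}$ purify $\rho$, where the informer states
have squared norms $p_k=\bra k\rho\ket k$. In a \emph{particle test} the path
$k$ is measured, and the holder of the informer receives a hint $h(k)$, for a
function $h$ chosen in advance. She then measures the informer and must name
$k$. This is the task of data compression with quantum side
information~\cite{dw}. For $R\geqslant0$ we define
\begin{equation}
P_p(R):=\text{largest success probability when $h$ takes at most $2^R$ values}.
\end{equation}
This function is nondecreasing, and $P_p(0)$ is the usual probability of
guessing the path.

For a tolerated error $0<\epsilon<1$, the two tests give the quantities
\begin{align}
\mathcal N_\epsilon(\rho)&:=\sup\{R:P_w(R)\geqslant1-\epsilon\},\\
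\mathcal D_\epsilon(\rho)&:=\log d-\inf\{R\geqslant0:P_p(R)\geqslant1-\epsilon\}.
\end{align}
The first counts bits of evidence against local models. The second counts the
bits of the path label that the informer does not need to be told.

\section{Phase Games}\label{games}

We now construct the Bell tests. Let $N\geqslant1$, $X=\F^N$, $D=2^N$, and
$\chi_t(x)=(-1)^{t\cdot x}$. The states
\begin{equation}
\ket{\Phi_t}=D^{-1/2}\sum_{x\in X}\chi_t(x)\ket x\ket x\qquad(t\in X)
\end{equation}
form an orthonormal basis of the span of the vectors $\ket x\ket x$, and
$\ket{\Phi_0}$ consists of $N$ ebits.

A \emph{phase game} is specified by a multiplicative group $\mathcal U$ of
functions $X\to\{\pm1\}$ containing all $\chi_t$, and by a random pair
$(m,\Lambda)$ with $m\in\mathcal U$ and $\Lambda\subseteq X$. The referee
draws this pair and, independently and uniformly, $u\in\mathcal U$ and
$s\in X$. Alice receives $u$ and Bob receives $v=um\chi_s$. They answer
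$a,b\in X$ and win if
\begin{equation}
a+b+s\in\Lambda. \label{win}
\end{equation}
The Khot-Vishnoi game corresponds to independent signs $m(x)$ and
$\Lambda=\{0\}$. We will instead choose a noise $m$ that looks almost
completely random to local players, but whose Fourier spectrum is
concentrated on a short list $\Lambda$ known only to the referee.

The quantum strategy is interferometric. Each player multiplies $\ket x$ by
the sign received for $x$, applies Hadamard gates to all $N$ qubits, and
measures. The amplitude from $\ket x\ket x$ to the outcome $(a,b)$ is
$D^{-1}m(x)\chi_{a+b+s}(x)$. For a state
$\tau=\sum_{x,x'}\tau_{xx'}\ket{xx}\bra{x'x'}$ and fixed $m$, it follows that
\begin{equation}
\Pr[a+b+s=t]=\frac1D\sum_{x,x'}\tau_{xx'}\,m(x)m(x')\,\chi_t(x+x').
\label{quantum}
\end{equation}

For local players it suffices to consider deterministic answers $a(u)$ and
$b(v)$. The game is unchanged if the questions are $u\chi_s$ and
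$um\chi_{s'}$, with $s,s'$ independent and uniform, and the winning condition
is $(a+s)+(b+s')\in\Lambda$. Put $F(u)=\Pr_s[a(u\chi_s)=s]$ and define $G$
likewise from $b$. Then $\Pr_s[a(u\chi_s)+s=y]=F(u\chi_y)$, so the winning
probability is
\begin{equation}
\E\sum_{y\in X}\sum_{t\in\Lambda}F(u\chi_y)\,G(um\chi_{y+t})
=D\;\E\sum_{t\in\Lambda}F(u)\,G(um\chi_t). \label{local}
\end{equation}
The functions $F$ and $G$ are nonnegative and satisfy
\begin{equation}
\sum_yF(u\chi_y)=\sum_yG(u\chi_y)=1\quad\text{for all }u,
\qquad\text{hence}\qquad \E F=\E G=\frac1D. \label{fold}
\end{equation}
Since Eq.~\eqref{local} is bilinear, its maximum under these constraints is
attained at extreme points. We may therefore assume that $F$ and $G$ take
values in $\{0,1\}$.

\subsection{Almost Certain Victory}\label{gameA}

Our first result is the following. \emph{For every $N\geqslant1$ and
$0<\delta<1$ there is a phase game such that, for every state $\tau$ of the
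above form,}
\begin{equation}
\Pr[\text{win}]\geqslant(1-\delta)\bra{\Phi_0}\tau\ket{\Phi_0},\qquad
\omega\leqslant2^{-N+14r^2},\qquad r=\lceil\log(8N/\delta)\rceil .
\label{resultA}
\end{equation}

Note that $r\geqslant4$, and put $K=2^r$. Let $\mathcal U$ consist of all
sign functions. For $i=1,\dots,rK$, draw independently a uniform matrix
$L_i\in\F^{r\times N}$ and a uniform vector $y_i\in\F^r$. Set $m_i(x)=-1$ if
$L_ix=y_i$, and $m_i(x)=1$ otherwise.\footnote{Sign flips on random affine
subspaces are the noise of the short code~\cite{short}. Constraints that
admit several answers were used to obtain perfect semidefinite solutions in
Ref.~\cite{gkoptw}. The use of hypercontractivity below follows
Refs.~\cite{kv,brsw}.} Let also $m_0(x)$ be independent signs, equal to $-1$
with probability $\delta/8$. We take
\begin{equation}
m=m_0\prod_{i=1}^{rK}m_i,\qquad
\Lambda=\Big\{\sum_{i\in J}L_i^{\mathsf T}\beta_i:\
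J\subseteq\{1,\dots,rK\},\ |J|=7r,\ \beta_i\in\F^r\Big\}.
\end{equation}

To evaluate the quantum strategy, fix the matrices $L_i$, and hence
$\Lambda$, and average over the $y_i$ and $m_0$. For $i\geqslant1$, the mean
of $m_i(x)m_i(x')$ is $1$ if $L_ix=L_ix'$ and $1-4/K$ otherwise. It thus
equals $\E\chi_{\nu_i}(x+x')$, where $\nu_i$ is drawn as follows: with
probability $4/K$ the index $i$ is \emph{active} and
$\nu_i=L_i^{\mathsf T}\beta_i$ with $\beta_i$ uniform, and otherwise
$\nu_i=0$. Similarly, $\E\,m_0(x)m_0(x')=\E\chi_{\nu_0}(x+x')$, where $\nu_0$
is set to $0$ with probability $(1-\delta/4)^2\geqslant1-\delta/2$ and is
otherwise uniform. Taking these variables independent and writing
$\nu=\sum_{i\geqslant0}\nu_i$, we find from Eq.~\eqref{quantum} that
\begin{equation}
\Pr[a+b+s=t]=\E_\nu\bra{\Phi_{t+\nu}}\tau\ket{\Phi_{t+\nu}}. \label{shift}
\end{equation}
The winning probability is therefore at least
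$\Pr[\nu\in\Lambda]\bra{\Phi_0}\tau\ket{\Phi_0}$. Now, $\nu\in\Lambda$
whenever $\nu_0=0$ and the number $n_{\rm act}$ of active indices is at most
$7r$. Markov's inequality for $2^{n_{\rm act}}$ gives
\[
\Pr[n_{\rm act}>7r]\leqslant2^{-7r}(1+4/K)^{rK}\leqslant(e^4/128)^r
\leqslant2^{-r}\leqslant\delta/8 .
\]
This proves the first inequality in \eqref{resultA}.

For the local value, we bound the sum over $\Lambda$ in Eq.~\eqref{local} by
a sum over the labels $(J,(\beta_i)_{i\in J})$. Their number is
\begin{equation}
\binom{rK}{7r}K^{7r}\leqslant\Big(\frac e7\Big)^{7r}K^{14r}
\leqslant\frac15\,2^{14r^2}. \label{labels}
\end{equation}
Fix a label and condition on $(L_i,y_i)$ for $i\in J$. The sign function
$\chi_t\prod_{i\in J}m_i$ is then fixed, and it can be absorbed into $G$
without changing the mean of $G$. The remaining noise is
$m'=m_0\prod_{i\geqslant1,\,i\notin J}m_i$. Expanding $F$ and $G$ in the
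orthonormal monomials $\prod_{x\in Y}u(x)$, with $Y\subseteq X$, gives
\begin{equation}
\E\,F(u)G(um')=\sum_Y\mu_Y\hat F(Y)\hat G(Y),\qquad
\mu_Y=(1-\delta/4)^{|Y|}(1-2q_Y)^{r(K-7)},
\end{equation}
where $q_Y$ is the probability that $L_ix=y_i$ has an odd number of solutions
in $Y$.

The events $L_ix=y_i$ have probability $1/K$ and are pairwise independent for
distinct $x$. Moreover, $q_Y$ lies between the probabilities of exactly one
solution and of at least one solution. For $|Y|\leqslant K/2$ we thus have
\[
\frac{|Y|}{2K}\leqslant\frac{|Y|}K-\frac{|Y|(|Y|-1)}{K^2}\leqslant q_Y
\leqslant\frac{|Y|}K\leqslant\frac12 .
\]
Hence $0\leqslant\mu_Y\leqslant e^{-|Y|r(1-7/K)}\leqslant N^{-|Y|}$, because
$7r/K\leqslant7/4$ and $e^{7/4-r}\leqslant6/K\leqslant1/N$. For $|Y|>K/2$,
the first factor of $\mu_Y$ gives
$|\mu_Y|\leqslant e^{-\delta K/8}\leqslant1/D$. In both cases,
$|\mu_Y|\leqslant N^{-|Y|}+1/D$.

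The Bonami-Beckner inequality~\cite{odonnell} states that
$\sum_Y\theta^{|Y|}\hat F(Y)^2\leqslant(\E|F|^{1+\theta})^{2/(1+\theta)}$ for
$0\leqslant\theta\leqslant1$. For $\theta=1/N$, the right-hand side is
$D^{-2/(1+\theta)}\leqslant D^{-2+2\theta}=4D^{-2}$, and the same holds for
$G$. The Cauchy-Schwarz inequality and Parseval's identity now yield
\begin{equation}
\E\,F(u)G(um')\leqslant4D^{-2}+D^{-1}\sqrt{\E F^2\,\E G^2}=5D^{-2}.
\end{equation}
Together with Eqs.~\eqref{local} and \eqref{labels}, this completes the proof
of \eqref{resultA}.

\subsection{Certain Victory}\label{gameB}

The error can be removed altogether, at the price of a larger subleading
term. \emph{For every $N\geqslant1$ there is a phase game that is won with
certainty by Clifford measurements on $\ket{\Phi_0}$, has questions of
$N(N+1)/2$ bits, and satisfies}
\begin{equation}
\omega\leqslant2^{-N+1851\sqrt N}. \label{resultB}
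\end{equation}

Let $\mathcal U$ consist of the functions $u_A(x)=(-1)^{x^{\mathsf T}Ax}$,
with $A\in\F^{N\times N}$. A player is told only the function, which is
specified by $N(N+1)/2$ bits and implemented by $Z$ and controlled-$Z$ gates.
Note that $\chi_g=u_{gg^{\mathsf T}}$. Put $r=\lceil923\sqrt N\rceil+1$, draw
$g_1,g_1',\dots,g_r,g_r'\in X$ independently and uniformly, and
take\footnote{This game is a variant of Bankston's Pauli agreement
game~\cite{bankston}. Minzer and Zheng~\cite{mz} used the inequality
\eqref{EKL} to obtain nearly optimal soundness for a classical subspace
test.}
\begin{equation}
m(x)=(-1)^{\sum_i(g_i\cdot x)(g_i'\cdot x)},\qquad
\Lambda=\operatorname{span}\{g_1,g_1',\dots,g_r,g_r'\}.
\end{equation}
For $\tau=\ket{\Phi_0}\bra{\Phi_0}$, Eq.~\eqref{quantum} equals
$|D^{-1}\sum_xm(x)\chi_t(x)|^2$. Since $m$ is invariant under translations by
$\Lambda^\perp$, this vanishes for $t\notin\Lambda$, and the quantum players
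always win.

For the local value we need a theorem of Evra, Kindler, and
Lifshitz~\cite[Theorem 1.14]{ekl}. Expand a function
$f:\F^{N\times N}\to\{0,1\}$ in the characters $(-1)^{\Tr MA}$, and let
$W_j(f)=\sum_{\operatorname{rank}M=j}\hat f(M)^2$. A $j$-restriction is a set
$\{A_0+B:\ V_1\subseteq\ker B,\ \operatorname{im}B\subseteq V_2\}$, where
$V_1,V_2$ are subspaces with $\dim V_1+\operatorname{codim}V_2=j$. The
theorem states that, if $f$ has mean at most $\zeta$ on every
$j$-restriction, then for every power of two $\ell\geqslant4$,
\begin{equation}
W_j(f)\leqslant2^{460j^2\ell}\,\E[f]\,\zeta^{1-2/\ell}. \label{EKL}
\end{equation}

We apply it to $f(A)=F(u_A)$ and $f'(A)=G(u_A)$. The point is that
Eq.~\eqref{fold} enforces the hypothesis. A $j$-restriction is invariant
under $A\mapsto A+gg^{\mathsf T}$ for each of the at least $2^{N-j}$ vectors
$g\in V_1^\perp\cap V_2$. For these $g$, the functions $F(u_A\chi_g)$ have
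the same mean on the restriction, and their sum is at most $1$. We may thus
take $\zeta=2^j/D$. It follows that
\begin{equation}
W_j(f),\ W_j(f')\leqslant D^{-2}\,2^{923j\sqrt N}\qquad(j\geqslant0).
\label{levels}
\end{equation}
Indeed, for $j=0$ this is Eq.~\eqref{fold}. For
$1\leqslant j\leqslant\sqrt N/4$, choose $\ell$ in $[\sqrt N/j,2\sqrt N/j)$,
so that $460j^2\ell+j+2N/\ell\leqslant923j\sqrt N$. For $j>\sqrt N/4$,
Parseval's identity gives $W_j\leqslant D^{-1}\leqslant D^{-2}2^{4j\sqrt N}$.

Every $t\in\Lambda$ can be written as $\sum_i(\alpha_ig_i+\alpha_i'g_i')$.
Fix one of the $4^r$ choices of the binary coefficients. Then $m\chi_t=u_B$
with
\[
B=\sum_i\big(g_i{g_i'}^{\mathsf T}+\alpha_i\,g_ig_i^{\mathsf T}
+\alpha_i'\,g_i'{g_i'}^{\mathsf T}\big).
\]
Flipping two entries of $A$ that are mirror images across the diagonal does
not change $u_A$, so $\hat f(M)=0$ unless $M$ is symmetric. If $M$ is
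symmetric with diagonal $\xi$, then $g^{\mathsf T}Mg=\xi\cdot g$. Averaging
first over $g_i'$, we get
\begin{equation}
\big|\E(-1)^{\Tr MB}\big|
=\prod_i\big|\E(-1)^{g_i'\cdot(Mg_i+\alpha_i'\xi)+\alpha_i\,\xi\cdot g_i}\big|
\leqslant\prod_i\Pr[Mg_i=\alpha_i'\xi]\leqslant2^{-r\operatorname{rank}M}.
\end{equation}
With the Cauchy-Schwarz inequality and Eq.~\eqref{levels}, this gives
\[
\E\,f(A)f'(A+B)\leqslant\sum_j2^{-rj}\sqrt{W_j(f)W_j(f')}\leqslant2D^{-2}.
\]
Equation~\eqref{local} then yields $\omega\leqslant2^{2r+1-N}$, which implies
\eqref{resultB}.

\section{Complementarity Relation}\label{relation}

We can now compare the two tests. Write
$\rho=\sum_i\lambda_i\ket{\phi_i}\bra{\phi_i}$, with orthonormal
$\ket{\phi_i}$ and $0<\lambda_1\leqslant\lambda_2\leqslant\cdots$, and take
$\ket\Psi=\sum_i\sqrt{\lambda_i}\ket{\phi_i}\ket i$. Measuring the path of
the quanton and the label $i$ of the informer defines the random variable
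\begin{equation}
Z=\log\frac{\lambda_i}{p_k},\qquad
\Pr(i,k)=\lambda_i|\langle k|\phi_i\rangle|^2 .
\end{equation}
This is the Nussbaum-Szko\l a log-likelihood ratio~\cite{ns} of $\rho$ and
$\Pi[\rho]$. Since the marginals are $\lambda_i$ and $p_k$, its mean is
$\E Z=I_w$. We denote its variance by $V$.

Our main result reads as follows. \emph{For every $d$, every state $\rho$,
and all $R'\geqslant R\geqslant0$,}
\begin{equation}
\arccos\sqrt{P_w(R')}+\arccos\sqrt{P_p(R)}\geqslant\arccos2^{-(R'-R)/2},
\label{angle}
\end{equation}
\emph{and in particular}
\begin{equation}
P_w(R')+P_p(R)\leqslant1+2^{-(R'-R)/2}. \label{upper}
\end{equation}
\emph{Conversely, there is a universal constant $C$ such that, for all
$R\geqslant0$ and $0<\delta<1$, and with $\Delta=C\log^2[(R+2)/\delta]$,}
\begin{align}
P_w(R-\Delta)&\geqslant\Pr[Z>R]-\delta,\label{wave}\\
P_p(R+\Delta)&\geqslant\Pr[Z\leqslant R]-\delta.\label{particle}
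\end{align}
Thus $P_w(R-\Delta)+P_p(R+\Delta)\geqslant1-2\delta$. Up to a shift of the
thresholds that depends on neither $\rho$ nor $d$, every state saturates the
trade-off.

We begin with \eqref{angle}, using an argument of the Landau-Pollak
type~\cite{lp}. A wave test of significance $R'$ succeeds with probability
$q_w=\bra\Psi T_w\ket\Psi$, where $0\leqslant T_w\leqslant\id$ acts on the
quanton. Separable memories admit a local model, so
$\bra kT_w\ket k\leqslant2^{-R'}$ for all $k$. A particle test succeeds with
probability $q_p=\bra\Psi T_p\ket\Psi$, where $T_p=\sum_k\Pi_k\otimes M_k$
and $M_k$ is the effect for the answer $k$ given the hint $h(k)$. As there
are at most $2^R$ hints, $\sum_kM_k\leqslant2^R\id$. The operator
$T_w^{1/2}\Pi_kT_w^{1/2}$ has norm $\bra kT_w\ket k$, whence
\begin{equation}
\big\|T_w^{1/2}T_p^{1/2}\big\|^2
=\Big\|\sum_kT_w^{1/2}\Pi_kT_w^{1/2}\otimes M_k\Big\|\leqslant2^{R-R'}.
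\label{overlap}
\end{equation}
We may assume $q_w,q_p>0$. In a direct sum of three copies of the Hilbert
space, consider the unit vectors
\[
(\Psi,0,0),\qquad
\frac{\big(T_w\Psi,\ (T_w-T_w^2)^{1/2}\Psi,\ 0\big)}{\sqrt{q_w}},\qquad
\frac{\big(T_p\Psi,\ 0,\ (T_p-T_p^2)^{1/2}\Psi\big)}{\sqrt{q_p}} .
\]
The first has overlaps $\sqrt{q_w}$ and $\sqrt{q_p}$ with the other two. By
Eq.~\eqref{overlap}, the overlap of the last two has modulus
$|\bra\Psi T_wT_p\ket\Psi|/\sqrt{q_wq_p}\leqslant2^{(R-R')/2}$. The triangle
inequality for angles gives \eqref{angle}. The identity
$\cos^2\alpha+\cos^2\beta=1+\cos(\alpha+\beta)\cos(\alpha-\beta)$ then gives
\eqref{upper}.

For the lower bounds we combine Sec.~\ref{gameA} with standard one-shot
coding methods~\cite{hn,wr,li}. The Hayashi-Nagaoka inequality~\cite{hn}
implies that, for operators $0\leqslant P\leqslant\id$ and $Q\geqslant0$, and
for $0<\gamma\leqslant1$,
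\begin{equation}
\id-(P+Q)^{-1/2}P(P+Q)^{-1/2}\leqslant(1+\gamma)(\id-P)+\frac4\gamma\,Q,
\label{HN}
\end{equation}
with inverses taken on the support. It bounds the error of the square-root
measurement built from a family of projectors, where $P$ is the correct
projector and $Q$ is the sum of the others.

To prove \eqref{wave}, we use the test of Li~\cite{li}. Let $Q_i$ project
onto the paths with $2^Rp_k<\lambda_i$, so that
$Q_1\leqslant Q_2\leqslant\cdots$, and let $T$ project onto the span of the
vectors $Q_i\ket{\phi_i}$. Then
$\bra{\phi_i}T\ket{\phi_i}\geqslant\bra{\phi_i}Q_i\ket{\phi_i}$. Apply the
Gram-Schmidt procedure to these vectors in increasing order of $i$. The unit
vector produced at step $i$, if any, lies in the range of $Q_i$, so its
expectation of $\Pi[\rho]$ is at most $2^{-R}\lambda_i$. Summing over $i$, we
obtain
\begin{equation}
\Tr T\rho\geqslant\Pr[Z>R],\qquad\Tr T\,\Pi[\rho]\leqslant2^{-R}.
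\label{Li}
\end{equation}

Put $N=\lfloor R-2\log(6/\delta)\rfloor$. If $N<1$, then $R-\Delta\leqslant0$
for a large enough $C$, and \eqref{wave} is trivial. Otherwise, choose a
function $h$ from the paths to $X=\F^N$, and let the quanton mark $h(k)$ on
both memories. This interaction can be written as
\begin{equation}
\ket k\mapsto\ket k\ket{h(k)}\ket{h(k)}
=D^{-1/2}\sum_{t\in X}U_t\ket k\otimes\ket{\Phi_t},\qquad
U_t=\sum_k\chi_t(h(k))\,\Pi_k .
\end{equation}
The quanton then undergoes the square-root measurement $\{E_c\}_{c\in X}$
built from the projectors $U_cTU_c$, completed arbitrarily outside their
joint support. A definite path leaves the memories in a product state, so
this is a wave detector. The unnormalized memory state $\tau_c$ after the
click $c$ is supported on the span of the $\ket x\ket x$ and obeys
$\bra{\Phi_c}\tau_c\ket{\Phi_c}=D^{-1}\Tr E_cU_c\rho\,U_c$. By
Eq.~\eqref{HN},
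\begin{equation}
1-\sum_c\bra{\Phi_c}\tau_c\ket{\Phi_c}\leqslant(1+\gamma)(1-\Tr T\rho)
+\frac4\gamma\sum_{t\neq0}\Tr T\,U_t\rho\,U_t .
\end{equation}
For a uniformly random $h$ and $t\neq0$, the mean of $U_t\rho\,U_t$ is
$\Pi[\rho]$. Taking $\gamma=\delta/3$ and using Eq.~\eqref{Li}, we see that
the last term has mean at most $(12/\delta)2^{N-R}\leqslant\delta/3$. Some
$h$ therefore satisfies
\[
\sum_c\bra{\Phi_c}\tau_c\ket{\Phi_c}\geqslant\Pr[Z>R]-2\delta/3 .
\]

Alice and Bob now play the game of Sec.~\ref{gameA} with error $\delta/3$,
and the referee accepts if $a+b+s+c\in\Lambda$. This relabeling of the
answers does not change the local value. By Eq.~\eqref{shift}, the winning
probability is at least
$(1-\delta/3)\sum_c\bra{\Phi_c}\tau_c\ket{\Phi_c}\geqslant\Pr[Z>R]-\delta$.
The significance is $N-14\lceil\log(24N/\delta)\rceil^2$, which is at least
$R-\Delta$ for a large enough $C$. This proves \eqref{wave}.

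The proof of \eqref{particle} uses the complementary pairs $(i,k)$. Let
$\ket{\tilde\eta_k}$ be the part of
$\ket{\eta_k}=\sum_i\sqrt{\lambda_i}\langle k|\phi_i\rangle\ket i$ with
$\lambda_i\leqslant2^Rp_k$, and let $\Gamma_k$ project onto its span. The
informer state is
$\rho_{\mathcal I}=\sum_k\ket{\eta_k}\bra{\eta_k}=\sum_i\lambda_i\ket i\bra i$,
so that
\begin{equation}
\sum_k\bra{\eta_k}\Gamma_k\ket{\eta_k}=\sum_k\|\tilde\eta_k\|^2
=\Pr[Z\leqslant R],\qquad
\sum_k\Tr\Gamma_k\rho_{\mathcal I}\leqslant\sum_k2^Rp_k=2^R .
\end{equation}
Assign to each path an independent uniform hint among
$H=\lceil2^{R+4}/\delta^2\rceil$ values. Given a hint, the informer undergoes
the square-root measurement built from the $\Gamma_k$ compatible with it. Two
distinct paths share a hint with probability $1/H$. By Eq.~\eqref{HN} with
$\gamma=\delta/2$, the mean error probability is at most
\[
(1+\gamma)\Pr[Z>R]+\frac{4\cdot2^R}{\gamma H}\leqslant\Pr[Z>R]+\delta .
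\]
Some assignment of hints does at least as well, and $H\leqslant2^{R+\Delta}$
for a large enough $C$. The proof of the main result is complete.

Consider now $n$ independent quantons, regarded as one system with $d^n$
paths. \emph{For every fixed $\rho$ and $0<\epsilon<1$, with
$\kappa_\epsilon$ the $\epsilon$-quantile of the standard normal
distribution,}
\begin{align}
\mathcal N_\epsilon(\rho^{\otimes n})&=nI_w+\sqrt{nV}\,\kappa_\epsilon
+O(\log^2n),\label{Nn}\\
\mathcal D_\epsilon(\rho^{\otimes n})&=nI_p+\sqrt{nV}\,\kappa_\epsilon
+O(\log^2n),\label{Dn}
\end{align}
\emph{and hence}
\begin{equation}
\mathcal N_\epsilon(\rho^{\otimes n})+\mathcal D_{1-\epsilon}(\rho^{\otimes n})
=n\log d+O(\log^2n). \label{compl}
\end{equation}

If $I_w=0$, then $\rho$ is diagonal, $V=0$, and $P_p(0)=1$, so the claim
follows from \eqref{angle}. Otherwise, put
$R_n=nI_w+\sqrt{nV}\kappa_\epsilon$ and $\delta=n^{-1/2}$. The variable $Z_n$
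associated with $\rho^{\otimes n}$ is a sum of $n$ independent copies of $Z$.
By the Berry-Esseen theorem, or trivially if $V=0$, there is a constant $b_0$
such that, for large $n$,
\[
\Pr[Z_n>R_n-b_0]\geqslant1-\epsilon+3\delta,\qquad
\Pr[Z_n\leqslant R_n+b_0]\geqslant\epsilon+3\delta .
\]
Equations~\eqref{wave} and \eqref{particle} then provide
$\Delta_n=O(\log^2n)$ with
\[
P_w(R_n-\Delta_n)\geqslant1-\epsilon+2\delta,\qquad
P_p(R_n+\Delta_n)\geqslant\epsilon+2\delta .
\]
Inserting each of these bounds into \eqref{upper}, with $R'-R=\log n$, gives
\[
P_p(R_n-\Delta_n-\log n)\leqslant\epsilon-\delta,\qquad
P_w(R_n+\Delta_n+\log n)\leqslant1-\epsilon-\delta .
\]
Both $\mathcal N_\epsilon$ and $n\log d-\mathcal D_{1-\epsilon}$ therefore
lie within $\Delta_n+\log n$ of $R_n$. Since
$\kappa_{1-\epsilon}=-\kappa_\epsilon$, Eqs.~\eqref{Nn}--\eqref{compl}
follow.

These relations strengthen Eq.~\eqref{AR} in several ways. First, $I_w$ is
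itself an amount of Bell nonlocality, for mixed as well as pure states and in
every dimension. A $p$-value $2^{-nR}$ is reached with probability tending to
one if $R<I_w$, and with probability tending to zero if $R>I_w$. Second, the
two terms of Eq.~\eqref{compl} are defined by different experiments, and the
verdict of the Bell test requires no trust in the devices. Third, the balance
extends to the fluctuations of order $\sqrt n$. Indeed,
Eqs.~\eqref{upper}--\eqref{particle} involve the whole distribution of $Z$,
whereas Eq.~\eqref{AR} involves only its mean. Fourth, the upper bound holds
for all wave detectors, yet it is attained with the layout of Ref.~\cite{ar}:
the path is marked on two memories and the quanton is then detected. The
players never communicate, and only the referee needs to know the click.

\section{Discussion}\label{discussion}

Let us first separate the new from the known. The expansion \eqref{Dn} is the
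second-order law for data compression with quantum side information, known
with the smaller remainder $O(\log n)$~\cite{th}. The analogue of \eqref{Nn}
for coherence distillation with trusted operations is also known~\cite{hfw}.
For $R=0$ and $R'=\log d$, Eq.~\eqref{angle} has the same form as the tight
relation between phase and path guessing of Ref.~\cite{bagan18}. What is new
is that the games \eqref{resultA} and \eqref{resultB} exist and that, by
Eqs.~\eqref{wave} and \eqref{Nn}, refuting \emph{all local models} is as
efficient as certifying coherence with trusted devices, to first and second
order.

As an example, take a balanced two-path state with visibility $\mathcal V$.
Then $Z=\log(1\pm\mathcal V)$ with probabilities $(1\pm\mathcal V)/2$, and
the optimal evidence per quanton is
$\sum_\pm\frac12(1\pm\mathcal V)\log(1\pm\mathcal V)$. For $\mathcal V=1$
this is one bit, whereas CHSH tests on the same memories give about $0.046$
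bits~\cite{dgg}.

The games are optimal for their dimension. A pure state $\psi$ of local
dimension $D$ satisfies $\ket\psi\bra\psi\leqslant D\sigma$, where $\sigma$
is the separable state obtained by dephasing $\psi$ in its Schmidt basis. By
convexity, any strategy of local dimension $D$ wins with probability
$q\leqslant D\omega$. The leading term $-N$ in \eqref{resultA} and
\eqref{resultB} thus cannot be improved. In particular, the gap $q-\omega$
studied in Ref.~\cite{ahq} is at most $1-1/D$. Equation~\eqref{resultB}, with
$N=\lfloor\log D\rfloor$, shows that the largest gap in dimension $D$ is
$1-D^{-1+o(1)}$.

There is also a consequence for the \emph{statistical strength}
$\mathcal S(\psi)$ of a bipartite state~\cite{dgg}. This is the
Kullback-Leibler divergence from the distribution of settings and outcomes to
the closest local one, maximized over local measurements and over possibly
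correlated distributions of settings. In small scenarios, less entangled
states can give stronger tests~\cite{agg}. That anomaly disappears for many
copies and unrestricted settings. \emph{Every finite-dimensional bipartite
pure state with entanglement entropy $E$ satisfies}
\begin{equation}
\lim_{n\to\infty}\frac1n\,\mathcal S(\psi^{\otimes n})=E, \label{strength}
\end{equation}
\emph{with no heralding and no communication.}

The upper bound is data processing, since the relative entropy from $\psi$ to
the above $\sigma$ is $E$. For the lower bound, let $0<\gamma<E/2$ and
$N=\lfloor n(E-2\gamma)\rfloor$. As in entanglement
concentration~\cite{bbps}, split each type class of Schmidt strings into
blocks of $2^N$ strings and a smaller remainder. If the Schmidt rank is $d$,
the remainders contain at most $(n+1)^d2^N$ strings. Those of probability at
most $2^{-n(E-\gamma)}$ have total weight at most $(n+1)^d2^{-n\gamma}$, and
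the others have vanishing weight by the law of large numbers. Each player
measures which block contains the string. With probability tending to one
they find the same full block, and then they share $\ket{\Phi_0}$. They thus
win the game of Sec.~\ref{gameA}, taken with $\delta=1/n$, with probability
$q\to1$. Retaining only the referee's verdict gives
$\mathcal S(\psi^{\otimes n})\geqslant q\log(1/\omega)-1=n(E-2\gamma)-o(n)$.
Letting $\gamma\to0$ proves \eqref{strength}.

Finally, we note the limits of these results. The constants have not been
optimized, and the bounds \eqref{resultA} and \eqref{resultB} become
informative only for thousands and millions of ebits, respectively. The
optimal wave detector acts collectively on the quantons, and the honest
players' measurements are assumed ideal. Moreover, the two questions are
correlated, as is usual for nonlocal games. We do not know whether the same
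rates can be reached with independent questions, or whether the remainder in
\eqref{Nn} can be reduced to $O(\log n)$.

\section{Conclusion}\label{conclusion}

We have shown that the proposal to define waves through Bell
nonlocality~\cite{ar} leads to an exact trade-off for every state and any
number of paths. Up to squared-logarithmic terms, the number of bits of
evidence that quantons can supply against local models equals the number of
bits that their informer lacks about the path. The relation $I_w+I_p=\log d$
is the leading order of this statement. The step that makes it possible is a
Bell test that asymptotically wastes no entanglement, which also gives the
entanglement entropy of a pure state a meaning in terms of Bell nonlocality
alone.

\end{document}
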